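# Differential modular forms are finitely generated only for modular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebra of differential modular (quasimodular) forms for $\mathrm{SL}_2(\mathbb Z)$ is $\mathbb C[E_2,E_4,E_6]$. We determine how far this finiteness extends to irreducible arithmetic quotients of bounded symmetric domains. The algebra is finitely generated exactly for noncompact curves. It is finitely generated as a *differential* algebra exactly for curves. In every dimension, differential generators can be chosen within a bounded distance of the noncompact walls of the weight chamber. In dimension at least two, their number grows at least like a power of the degree.

## 1. Introduction

### Setting

Let $\mathbf G$ be a simply connected, almost $\mathbb Q$-simple group. Let $G=G_1\times\dots\times G_a$, $a\ge1$, be the product of the noncompact simple factors of $\mathbf G(\mathbb R)$. Assume that $D=G/K$ is Hermitian, of complex dimension $n$. Let $\Gamma\subset G$ be commensurable with the image of $\mathbf G(\mathbb Z)$; torsion is allowed. Write $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ for the complexified Lie algebra.

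The algebra $R=R(\Gamma)$ of **differential modular forms** consists of the automorphic forms on $\Gamma\backslash G$ that are killed by a power of $\mathfrak p^-$. These are the components of Shimura's nearly holomorphic forms [Sh]. Equivalently, with $P=K_{\mathbb C}\exp\mathfrak p^-$, they are the $P$-finite holomorphic functions of moderate growth on $\Gamma\backslash GP$, where $GP\subset G_{\mathbb C}$. For $\mathrm{SL}_2(\mathbb Z)$ this is Movasati's description [Mo1], restricted to period matrices of determinant one.

The ring $R$ is a domain on which $\mathfrak g$ acts by derivations. A *differential subalgebra* is a subalgebra stable under $\mathfrak p^+$. In the Siegel case $\mathfrak p^+$ corresponds to the derivations $\partial/\partial z_{ij}$. We write $R^{\rm hol}=R^{\mathfrak p^-}$ for the ring of all holomorphic vector-valued modular forms. We write $R^{\rm sc}\subset R$ for the subalgebra of forms of scalar parallel weight.

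Each irreducible $K$-module has a *degree*, and a *least weight* $w_j$ for each factor $G_j$ (see §2). For a Siegel weight $\lambda_1\ge\dots\ge\lambda_g$ the least weight is $\lambda_g$. For a Hilbert weight $(k_1,\dots,k_a)$ we have $w_j=k_j$. Let $h$ be the common dual Coxeter number of the $G_j$.

### Previous results

* Kaneko–Zagier [KZ] proved that $R(\mathrm{SL}_2(\mathbb Z))=\mathbb C[E_2,E_4,E_6]$. This is also the main theorem of [Mo1], proved there using periods. For any noncompact curve, $R$ is a polynomial ring in one variable over the finitely generated ring $R^{\rm hol}$ (see [KZ, OA]).
* For compact curves, Ouled Azaiez [OA] proved that $R$ is not finitely generated, but is generated by the derivatives of finitely many forms.
* For $\mathrm{Sp}_4(\mathbb Z)$, the ring $R^{\rm hol}$ is not finitely generated as an ordinary algebra (Grundh, see [vdG]). The Hilbert case was studied by Pellarin [Pe], and I do not claim the failure of ordinary finite generation there as new.
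* Additive structure theorems are due to Shimura [Sh], Pitale–Saha–Schmidt [PSS] and Horinaga [Ho]. Cao–Movasati–Yau [CMY] constructed a finite Ramanujan-type system in genus two, using functions with poles.

I know of no earlier result deciding finite generation of $R$ as a differential algebra when $n\ge2$.

### Results

**Theorem.**

**(A)** There is a constant $w_0=w_0(\Gamma)$ such that $R$ is generated, as a differential algebra, by its irreducible $K$-submodules with $\min_j w_j\le w_0$.

**(B)** Let $n\ge2$. Let $W\subset R$ be a $K$-stable subspace such that the differential algebra generated by $W$ contains $R^{\rm hol}$. Then the part of $W$ of degree at most $T$ satisfies
$$\dim W_{\le T}\gg_\Gamma T^{\varepsilon}\qquad(T\to\infty).$$
Here $\varepsilon=(a-1)/2$ if $D$ is a polydisc, and $\varepsilon=2a/h$ otherwise.

**(C)** Suppose that $n\ge 2$ or that $\Gamma$ is cocompact. Then no differential subalgebra of $R$ other than $\mathbb C$ is finitely generated as an algebra. Neither $R$ nor $R^{\rm sc}$ is Noetherian.

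Together with the known results for curves, this gives a complete classification.

| $\Gamma\backslash D$ | $R$ finitely generated | $R$ differentially finitely generated |
|---|---|---|
| noncompact curve | yes | yes |
| compact curve | no | yes |
| dimension $\ge2$ | no | no |

Part (B) is the principal result. Rankin–Cohen brackets are polynomials in $\mathfrak p^+$-derivatives. So for $n\ge2$, no finite set of modular forms produces all vector-valued modular forms by products and brackets.

Part (C) says that there is no finite system of Ramanujan equations without poles. It also settles a proposal of Movasati [Mo2]. He expected the moduli space $\mathsf T$ of enhanced principally polarized abelian varieties to be affine. He proposed to define Siegel quasimodular forms as the coordinate ring, closed under the $\partial/\partial z_{ij}$, of an affine variety containing $\mathsf T$. In genus at least two, regular functions on $\mathsf T$ lie in $R$, since Koecher's principle makes the growth condition automatic. By (C), $\mathsf T$ is not affine and no such variety exists.

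Weights are integral throughout, and the proof of (B) uses this. I do not claim that $\varepsilon$ is optimal.

The proof of (B) compares two counts. Forms of small least weight are square integrable, so they satisfy many differential equations (§3, §7). On the other hand, there are many holomorphic forms of least weight at most $h$ (§6). Products of derivatives of few generators cannot account for them.

## 2. Notation

Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak k$ and a positive system containing the roots of $\mathfrak p^+$. Let $\ell$ be the rank, $N$ the number of positive roots, $N_c=N-n$, and $\rho$ the half sum of the positive roots. Let $\kappa$ be the sum of the roots of $\mathfrak p^+$.

Each $\mathfrak g_j$ has one noncompact simple root $\gamma_j$, which is long. Let $H_j$ be its coroot. Let $\zeta$ be the sum of the fundamental weights attached to the $\gamma_j$. The scalar parallel weights are the multiples of $\zeta$.

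Let $\tau_\lambda$ be the irreducible $K$-module of highest weight $\lambda$, and put
$$w_j(\lambda)=\lambda(H_j).$$
This is the least eigenvalue of $H_j$ on $\tau_\lambda$. The weight $\lambda$ is $G$-dominant exactly when all $w_j(\lambda)\ge0$.

The degree is the eigenvalue of the central element $Z\in\mathfrak k$ that acts by $\pm1$ on $\mathfrak p^\pm$. Nonzero dominant weights have positive degree.

We use the following standard facts (see [AMRT, Ch. III] for (R3)).

**(R1)** Among the roots of $\mathfrak p^+$, $H_j$ takes the value $2$ on $\gamma_j$, the value $1$ on $h-2$ roots, and $0$ on the rest. Among the positive compact roots it takes the value $-1$ on $h-2$ roots, and $0$ on the rest. In particular $\kappa(H_j)=h$.

**(R2)** A highest weight of $\tau_\lambda\otimes V$ is $\lambda$ plus a weight of $V$. Hence tensoring with $\mathfrak p^+$ does not decrease $w_j$, and tensoring with $\mathfrak p^-$ does not increase it.

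**(R3)** Let $\beta_1,\beta_2,\dots$ be a Harish-Chandra system of strongly orthogonal long roots of $\mathfrak p^+$. On the span of their coroots, a root of $\mathfrak p^+$ restricts to $(\beta_i+\beta_k)/2$ or $\beta_i/2$. A compact root restricts to $(\beta_i-\beta_k)/2$, $\pm\beta_i/2$ or $0$. If $\beta_i$ belongs to $\mathfrak g_j$, its coroot is $K$-conjugate to $H_j$.

Enveloping algebras are denoted by $\mathcal U$ and symmetric algebras by $S$.

## 3. Small least weight implies square integrability

For holomorphic Siegel forms, results of this kind go back to Weissauer [We].

**Lemma 1.** Let $U\subset R$ be an irreducible $K$-submodule with $w_j(U)<h/2$ for some $j$. Then $V=\mathcal U(\mathfrak g)U$ lies in $L^2(\Gamma\backslash G)$. In particular, $V$ is a finite direct sum of irreducible unitary lowest weight modules.

*Proof.* We may assume that $\Gamma$ is not cocompact. Then $G=\mathbf G(\mathbb R)$, and after passing to finite index, $\Gamma\subset\mathbf G(\mathbb Q)$.

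Let $Q=M_QA_QN_Q$ be a maximal rational parabolic subgroup, and let $\delta=|\det \mathrm{Ad}|_{\mathrm{Lie}\,N_Q}|$. Constant terms along $Q$ are finite sums of generalized eigenfunctions for left translation by $A_Q$, with characters $\delta^t$. By Langlands' criterion ([La, §5], [MW, I.4.11]), it suffices to show that $\operatorname{Re}t<1/2$ for every such $Q$ and every exponent $t$ occurring in $V$.

Project the constant term to the exponent $t$ and take the leading logarithmic coefficient. This gives a nonzero $(\mathfrak g,K)$-map $\Psi$ from $V$ to functions $F$ on $(\Gamma\cap Q)N_Q\backslash G$ satisfying $F(bx)=\delta(b)^tF(x)$ for $b\in A_Q$. Choose an irreducible $K$-submodule $U'\subset\Psi(\mathcal U(\mathfrak p^-)U)$ killed by $\mathfrak p^-$. By (R2), $w_j(U')<h/2$.

The group $Q$ is a product of maximal parabolic subgroups of the $G_i$ [BB, §3]. After conjugating $\mathfrak t$ by $K$, it therefore has the following form. There is a subset $B$ of a Harish-Chandra system, meeting every factor, with commuting $\mathfrak{sl}_2$-triples $(E_\beta,H_\beta,E_{-\beta})$, $\beta\in B$. The elements $X_\beta=E_\beta+E_{-\beta}$ are real, and $\mathfrak q=\mathrm{Lie}(Q)_{\mathbb C}$ is the sum of the nonnegative eigenspaces of $\mathrm{ad}\sum_B X_\beta$. Put
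$$H=\sum_B H_\beta,\qquad Y=\sum_B E_{-\beta},\qquad n_\beta=H_\beta-E_\beta+E_{-\beta}\in\mathrm{Lie}(N_Q)_{\mathbb C}.$$
Fix $\beta\in B$ belonging to $\mathfrak g_j$.

*Step 1: some $F\in U'$ with $H_\beta F=w_j(U')F$ is not identically zero on $Q$.*

Let $U'_0=\{F\in U':F|_Q=0\}$. This is a proper subspace, because $G=QK$. We have
$$e^{\mathrm{ad}Y}H=H+2Y=\sum_B(X_\beta+n_\beta),$$
and this element is conjugate to $\sum_B X_\beta$ under $(N_Q)_{\mathbb C}$.

Hence if $\xi\in\mathfrak k$ has nonnegative $H$-eigenvalue, then $e^{\mathrm{ad}Y}\xi=\xi+[Y,\xi]$ lies in $\mathfrak q$. Since $[Y,\xi]\in\mathfrak p^-$ kills $U'$, the element $\xi$ preserves $U'_0$.

By (R3), a compact root that is positive on $H_\beta$ is nonnegative on $H$. The corresponding root vectors generate $U'$ from its lowest $H_\beta$-eigenspace. So that eigenspace is not contained in $U_0'$.

*Step 2: the value of $\operatorname{Re}t$.*

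For this $F$ we have $E_{-\beta}F=0$. Also $n_\beta F=0$ on $Q$, since $N_Q$ is normal in $Q$. So $X_\beta F=H_\beta F$ on $Q$, which gives
$$F(x\exp sX_\beta)=e^{s\,w_j(U')}F(x)\qquad(x\in Q,\ s\in\mathbb R).$$
Write $\delta(\exp sX_\beta)=e^{sc_\beta}$. The nonzero function $|F|\,\delta^{-\operatorname{Re}t}$ descends to $(\Gamma\cap Q)A_QN_Q\backslash Q$, which carries a finite invariant measure. Translation by $\exp sX_\beta$ multiplies this function by $e^{s(w_j(U')-c_\beta\operatorname{Re}t)}$. Poincaré recurrence forces
$$\operatorname{Re}t=w_j(U')/c_\beta .$$

By the Cayley transform, $c_\beta=\sum_{\alpha(H)>0}\alpha(H_\beta)$. By (R3), all terms are nonnegative, and every root of $\mathfrak p^+$ that is positive on $H_\beta$ occurs. Thus $c_\beta\ge\kappa(H_\beta)=h$, and $\operatorname{Re}t<1/2$. ∎

**Lemma 2.** We have $R=\mathbb C\oplus\mathfrak m$, where $\mathfrak m$ is the ideal spanned by the elements of positive degree. Every eigenvalue of every $H_j$ on $\mathfrak m$ is an integer $\ge1$. If $n\ge2$ or $\Gamma$ is cocompact, then $\mathfrak g\,\mathfrak m\subset\mathfrak m$.

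*Proof.* Suppose that $w_j(U)\le0$. By Lemma 1, $\mathcal U(\mathfrak g)U$ is unitary. Consider the subgroup $\mathrm{SL}_2(\mathbb R)$ attached to $\gamma_j$. In a unitary module on which its lowering operator is locally nilpotent, all weights are nonnegative and vectors of weight zero are invariant. So $U$ contains a nonzero vector fixed by this noncompact subgroup. By Moore's ergodicity theorem this vector is constant, so $U=\mathbb C$. This proves the first two assertions.

For the last assertion, suppose that $U\subset\mathfrak m$ is irreducible and $\mathfrak p^-U\not\subset\mathfrak m$. Then $\mathfrak p^-U=\mathbb C$, so $U\cong\mathfrak p_i^+$ for some $i$.

If $\dim\mathfrak p_i^+\ge2$, then $w_i(U)\le1<h/2$. If $a\geq2$, then $w_j(U)=0$ for $j\ne i$. In these cases, and when $\Gamma$ is cocompact, $\mathcal U(\mathfrak g)U\subset L^2$. Then $\langle\xi f,1\rangle=-\langle f,\bar\xi1\rangle=0$ for $f\in U$ and $\xi\in\mathfrak p^-$, a contradiction. ∎

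## 4. Proof of (C)

The use of the stability of $\mathfrak m$ is inspired by Ouled Azaiez's argument for compact curves [OA].

Let $A=\mathbb C[f_1,\dots,f_s]\neq\mathbb C$ be stable under $\mathfrak p^+$. Put $\mathfrak b=\mathfrak k\oplus\mathfrak p^-$, and let $A'$ be the algebra generated by the finite-dimensional spaces $\mathcal U(\mathfrak b)f_i$. It is $\mathfrak b$-stable and contains each $\mathfrak gf_i$. Since $\mathfrak g\,\mathcal U(\mathfrak b)\subset\mathcal U(\mathfrak b)\,\mathfrak g$, it is $\mathfrak g$-stable, and in particular graded.

Put $I=A'\cap\mathfrak m$. By Lemma 2, $I/I^2$ is a nonzero finite-dimensional $\mathfrak g$-module on which $Z$ has only positive eigenvalues. But $Z\in[\mathfrak g,\mathfrak g]$ has trace zero. This contradiction proves the first assertion.

A Noetherian nonnegatively graded algebra with degree-zero part $\mathbb C$ is finitely generated. So $R$ is not Noetherian, and it remains to show that $R^{\rm sc}$ is not finitely generated.

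Let $(E,H_1,F)$ be the triple attached to $\gamma_1$. For $f\neq0$ of weight $k\zeta$, $k>0$, let $\mathrm{dp}(f)$ be the largest $i$ with $F^if\ne0$. By Lemma 2, $k-2\,\mathrm{dp}(f)\ge1$. If $R^{\rm sc}$ were finitely generated, the Leibniz rule would give a constant $\theta<1/2$ with $\mathrm{dp}(f)\le\theta k$ for all such $f$. We construct forms that violate this.

First, if $\nu$ is dominant and all $w_j(\nu)>0$, then $\tau_{m\nu}$ occurs in $R^{\rm hol}$ for arbitrarily large $m$. Indeed, a large multiple of $\nu$ is the lowest $K$-type of an integrable holomorphic discrete series representation. Let $\psi$ be the diagonal matrix coefficient of a unit highest weight vector of this $K$-type. The Poincaré series $\sum_\Gamma\psi(\gamma x)^i$, $i\ge1$, are bounded holomorphic automorphic forms [BB, §5]. They do not all vanish at $x=1$, because the power sums of a nonzero summable sequence cannot all vanish. Now take powers of a nonzero one.

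Fix $0\neq\varphi\in R^{\rm hol}$ of weight $k_0\zeta$, $k_0>0$. Apply the last paragraph to $\nu=(2l+1)\zeta-l\gamma_1$, where $l\ge1$. Put $i=ml$ and $s=m(2l+1)$.

Let $C\subset S^i(\mathfrak p^+)$ be the irreducible $K$-module with lowest weight vector $E^i$. Then $\tau_{m\nu}=C^*\otimes\tau_{s\zeta}$. Choose a weight basis $\xi_0=E^i,\xi_1,\dots$ of $C$, and the dual basis $u_0,u_1,\dots$ of a copy of $\tau_{m\nu}$ in $R^{\rm hol}$. The form
$$f=\sum_r(\xi_r\varphi)\,u_r$$
has weight $(k_0+s)\zeta$. Each $F^i\xi_r\varphi$ is a multiple of $\varphi$, and comparison of weights shows that it vanishes unless $r=0$. Hence
$$F^if=(-1)^i\,i!\;k_0(k_0+1)\cdots(k_0+i-1)\,\varphi\,u_0\ne0 .$$
Therefore $\mathrm{dp}(f)/(k_0+s)\ge ml/(k_0+m(2l+1))$, which can be made arbitrarily close to $1/2$. ∎

## 5. Hodge theory and the proof of (A)

Choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put $\Phi=\Gamma/\Gamma'$. Let $\bar X$ be a smooth projective $\Phi$-equivariant toroidal compactification of $X=\Gamma'\backslash D$. We take its boundary $\partial$, which may be empty, to have simple normal crossings. Let $\omega$ be the canonical bundle of $\bar X$.

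Let $\mathcal E_\lambda$ be Mumford's canonical extension [Mu] of the bundle attached to $\tau_\lambda^*$. Canonical extension commutes with tensor products, and $\Omega^1(\log\partial)$ is the extension attached to $(\mathfrak p^+)^*$. We have
$$H^0(\bar X,\mathcal E_\lambda)^\Phi=M_\lambda:=\mathrm{Hom}_K(\tau_\lambda,R^{\rm hol}),\qquad \mathcal E_\kappa=\omega(\partial).$$
Some power $\mathcal E_{k_1\kappa}$, $k_1\ge1$, is generated by its invariant sections [BB, Mu].

For dominant $\mu$, let $V_\mu$ be the irreducible representation of $G_{\mathbb C}$ with highest weight $\mu$. Then $V_\mu^*$ defines a polarized complex variation of Hodge structure on $X$, with unipotent local monodromy and smallest Hodge subbundle $\mathcal E_\mu|_X$ [Zu]. It is a summand of a polarizable real variation, so the following results of Saito apply ([Sa1, Sa2]; see also [Po]).

**(S1)** Let $\mathcal M$ be the filtered left $\mathcal D$-module of the intermediate extension to $\bar X$. Its first nonzero piece $F_p\mathcal M$ is $\mathcal E_\mu$. For the full direct image to $\bar X$, the first piece is $\mathcal E_\mu(\partial)$.

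**(S2)** The maps $\mathbb H^i(F_k\mathrm{DR}\,\mathcal M)\to\mathbb H^i(\mathrm{DR}\,\mathcal M)$ are injective. For $q\ge0$, the $q$-th power of an ample class induces isomorphisms $\mathbb H^{-q}(F_k\mathrm{DR}\,\mathcal M)\cong\mathbb H^{q}(F_{k-q}\mathrm{DR}\,\mathcal M)$. Here $F_k\mathrm{DR}\,\mathcal M$ has the term $\Omega^{i}\otimes F_{k+i}\mathcal M$ in degree $i-n$.

**(S3)** Let $\mathcal F$ be the first nonzero piece of a mixed Hodge module on $\bar X$, and let $f:\bar X\to\mathbb P^m$ be a morphism. Then $H^i(\mathbb P^m,f_*(\omega\otimes\mathcal F)(t))=0$ for $i,t>0$. This is strictness of direct images combined with Kodaira–Saito vanishing.

**Lemma 3.** For dominant $\mu$ and $0\le q\le n$,
$$\dim H^q(\bar X,\omega\otimes\mathcal E_\mu)^\Phi\le\dim H^0(\bar X,\Omega^{n-q}(\log\partial)\otimes\mathcal E_\mu)^\Phi .$$

*Proof.* We have $H^q(\omega\otimes\mathcal E_\mu)=\mathbb H^q(F_{p-n}\mathrm{DR}\,\mathcal M)$. By (S2), applied to an invariant ample class, this is equivariantly isomorphic to $\mathbb H^{-q}(F_{p-n+q}\mathrm{DR}\,\mathcal M)$. The latter complex begins in degree $-q$ with $\Omega^{n-q}\otimes\mathcal E_\mu$. So its $\mathbb H^{-q}$ is a subspace of the sections of that bundle. ∎

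**Proof of (A).** Put $w_0=h(1+(n+2)k_1)$, and suppose that $w_j(\lambda)\ge w_0$ for all $j$. By induction on the degree, it suffices to show that the isotypic component $R_\lambda$ lies in $\mathfrak m^2+\mathfrak p^+\mathfrak m$.

We first reduce to holomorphic forms, in the spirit of Shimura's structure theorem. The Casimir element acts locally finitely on $R_\lambda$. Modulo $\mathfrak p^+\mathfrak m$ it acts by the scalar $c(\lambda)=(\lambda,\lambda+2\rho-2\kappa)$. So its other generalized eigenspaces lie in $\mathfrak p^+\mathfrak m$.

Suppose that the generalized eigenspace for $c(\lambda)$ contains a non-holomorphic element. Applying $\mathfrak p^-$ repeatedly, we reach a holomorphic type $\lambda'=\lambda-\sigma$ with $c(\lambda')=c(\lambda)$. Here $\sigma$ is a nonempty sum of roots of $\mathfrak p^+$, and $\lambda'$ is dominant by Lemma 2. But
$$c(\lambda)-c(\lambda')=(\sigma,\ \lambda+\lambda'+2\rho-2\kappa)>0,$$
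because the second entry is strictly dominant. Hence $R_\lambda\subset R^{\rm hol}+\mathfrak p^+\mathfrak m$.

Now let $f:\bar X\to\mathbb P^m$ be defined by $M_{k_1\kappa}$. Write $\lambda=\kappa+\mu+(n+2)k_1\kappa$ with $\mu$ dominant. By (S1) and (S3), the sheaf $\mathcal G=(f_*\mathcal E_{\kappa+\mu})^\Phi$ satisfies $H^i(\mathcal G(t))=0$ for $i,t>0$. Its support has dimension at most $n$, so it is $(n+1)$-regular in the sense of Castelnuovo–Mumford. Therefore
$$M_\lambda=H^0(\mathcal G(n+2))=M_{k_1\kappa}\cdot M_{\lambda-k_1\kappa},$$
and the holomorphic part of $R_\lambda$ lies in $\mathfrak m^2$. ∎

## 6. Many forms have least weight at most $h$

From now on $n\ge2$. Put $J=\{1\}$ if $D$ is a polydisc, that is, if $h=2$. Otherwise put $J=\{1,\dots,a\}$. In both cases
$$a(h-1)\ge|J|+1. \tag{1}$$
Let $\mathfrak m(T)$ be the span of the weight vectors in $\mathfrak m$ of degree at most $T$ whose $H_j$-eigenvalue is at most $h$ for every $j\in J$. Put
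$$d=\dim\mathfrak g-|J|(2h-1).$$

**Proposition 4.** $\dim\big(\mathfrak m(T)\cap S(\mathfrak p^+)R^{\rm hol}\big)\gg T^d$.

Let $\Lambda_T$ be the set of $\mu$ in the root lattice with $w_j(\mu)=0$ for $j\in J$, and with all other simple coroots taking values in $[T,2T]$. Then $\#\Lambda_T\gg T^{\ell-|J|}$.

**Lemma 5.** For $T$ large and $\mu\in\Lambda_T$,
$$\sum_q(-1)^q\dim H^q(\bar X,\omega\otimes\mathcal E_\mu)^\Phi\gg T^{N-|J|}.$$

*Proof.* The centre of $G$ acts trivially on the bundles involved, so we may divide $\Gamma$ by its central elements.

The canonical extensions come from a principal $K_{\mathbb C}$-bundle on $\bar X$. Let $\pi:\bar Y\to\bar X$ be its full flag bundle, which has dimension $N$. It carries line bundles $L_\mu$, additive in $\mu$, with $R\pi_*L_\mu=\mathcal E_\mu$ for $K$-dominant $\mu$.

By the holomorphic Lefschetz formula [AS], the quantity to be estimated is
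$$\frac1{|\Phi|}\sum_{\phi\in\Phi}\ \sum_{C}\ \epsilon_{\phi,C}(\mu)\int_Ce^{c_1(L_\mu)}\,\theta_{\phi,C}.$$
Here $C$ runs over the components of the fixed locus of $\phi$ in $\bar Y$, the class $\theta_{\phi,C}$ is independent of $\mu$, and $|\epsilon_{\phi,C}(\mu)|=1$.

*Components over the boundary.* The Baily–Borel boundary has dimension $s\le n-a(h-1)$, since each of its components is a product of proper boundary components of the factors of $D$. By Goresky–Pardon [GP], the Chern classes of canonical extensions are pulled back from the complex cohomology of the Baily–Borel compactification. Polynomials of weighted degree greater than $s$ in these classes therefore vanish on $\partial$.

The algebra $S(\mathfrak t^*)$ is generated in degrees $\le N_c$ as a module over the invariants of the Weyl group of $K$. These invariants give polynomials in the Chern classes just mentioned. Hence $c_1(L_\mu)^i$ vanishes on $\pi^{-1}(\partial)$ for $i>N_c+s$. By (1), components lying over $\partial$ contribute $O(T^{N-|J|-1})$.

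*Other components with $\phi\ne1$.* Over $X$, the space $\bar Y$ is the quotient of $\Gamma'\backslash G$ by a compact maximal torus. So the codimension of $C$ is the number of positive roots that are nontrivial on a conjugate of some noncentral $\gamma\in\Gamma$.

By $\mathbb Q$-simplicity, $\gamma$ is noncentral in every factor. Each factor contributes at least one root. It contributes at least two unless it is $\mathrm{SL}_2$, because in an irreducible root system of rank $\ge2$ every root is a sum of two roots not proportional to it. So the codimension is at least $|J|+1$, and the contribution is again $O(T^{N-|J|-1})$.

*The identity.* Its term is $\int_{\bar X}\mathrm{ch}(\mathcal E_{\kappa+\mu})\,e^{-\partial}\,\mathrm{td}(T_{\bar X})$. Replace $e^{-\partial}\,\mathrm{td}(T_{\bar X})$ by $\mathrm{td}(T_{\bar X}(-\log\partial))$. The difference lies in the ideal generated by the classes of the boundary components. By the boundary estimate, the error is $O(T^{N-|J|-1})$.

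By Hirzebruch–Mumford proportionality [Mu], the new integral is $(-1)^nv$ times the Euler characteristic of the corresponding bundle on the compact dual, where $v>0$ depends only on $\Gamma'$. By Serre duality and Borel–Weil, the integral equals $v\dim V_\mu$. Finally, Weyl's formula gives $\dim V_\mu\gg T^{N-|J|}$. ∎

**Proof of Proposition 4.** By Lemmas 3 and 5, for each $\mu\in\Lambda_T$ some constituent $\tau_\lambda$ of $\bigwedge^\bullet\mathfrak p^+\otimes\tau_\mu$ has $\dim M_\lambda\gg T^{N-|J|}$. The difference $\lambda-\mu$ is a sum of distinct roots of $\mathfrak p^+$. So it is bounded, and (R1) gives $w_j(\lambda)\le h$ for $j\in J$. We obtain $\gg T^{\ell-|J|}$ distinct weights $\lambda$ in this way.

Let $\mathfrak g_0=\mathfrak p_0^-\oplus\mathfrak k_0\oplus\mathfrak p_0^+$ be the centralizer of the $H_j$, $j\in J$. By (R1), $\dim\mathfrak p_0^+=n-|J|(h-1)$, and $\mathfrak k_0$ has $N_c-|J|(h-2)$ positive roots. Each of our weights $\lambda$ is at least $T-O(1)$ on every positive coroot of $\mathfrak g_0$.

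Let $\tau_\lambda^0\subset\tau_\lambda$ be the $\mathfrak k_0$-module generated by the highest weight vector. Then $\dim\tau^0_\lambda\gg T^{N_c-|J|(h-2)}$. For large $T$, the generalized Verma module $S(\mathfrak p_0^+)\otimes\tau^0_\lambda$ of $\mathfrak g_0$ is in the holomorphic discrete series range, so it is irreducible.

It follows that the $\mathfrak g_0$-map
$$\bigoplus_\lambda M_\lambda\otimes S(\mathfrak p_0^+)\otimes\tau_\lambda^0\longrightarrow R$$
is injective. Indeed, it is injective on the $\mathfrak p_0^-$-invariants $\bigoplus_\lambda M_\lambda\otimes\tau_\lambda^0$, and a nonzero kernel would contain such an invariant.

Restrict to polynomials of degree at most $T$ in $\mathfrak p_0^+$. The image lies in $\mathfrak m(C_0T)$ for a constant $C_0$. Its dimension is $\gg T$ to the power
$$(\ell-|J|)+(N-|J|)+\big(n-|J|(h-1)\big)+\big(N_c-|J|(h-2)\big)=d. \qquad ∎$$

## 7. Proof of (B)

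The table lists the Hermitian simple Lie algebras other than $\mathfrak{sl}_2$. The constant $c$ is the usual spacing of the Wallach set. The table defines a number $e=e_j$ for each factor.

| algebra | $h$ | $c$ | $e$ | $\dim\mathfrak g_j-2h+1-he$ |
|---|---|---|---|---|
| $\mathfrak{sp}_{2g}$, $g\ge2$ | $g+1$ | $1/2$ | $2g-3$ | $2$ |
| $\mathfrak{su}(p,q)$, $m=p+q\ge3$ | $m$ | $1$ | $m-3$ | $m$ |
| $\mathfrak{so}^*(2m)$, $m\ge5$ | $2m-2$ | $2$ | $m-7/2$ | $4m-2$ |
| $\mathfrak{so}(2,m)$, $m\ge5$ | $m$ | $m/2-1$ | $1$ | $(m^2-3m+4)/2$ |
| $\mathfrak e_{6(-14)}$ | $12$ | $3$ | $5/3$ | $35$ |
| $\mathfrak e_{7(-25)}$ | $18$ | $4$ | $5/2$ | $53$ |

Every entry in the last column is at least $2$. If $r$ is the real rank, then $(r-1)c<h/2$ in every case.

We use the following theorem. Primality of the annihilator is due to Joseph [Jo]; for the value of $s$ see Bai–Hunziker [BH].

**(U)** Let $L$ be an irreducible unitary lowest weight module of $G_j$ whose lowest $K$-type has least weight $w\le(r-1)c$. Then $w=sc$ for an integer $s\ge0$. The annihilator of $L$ in $S(\mathfrak p_j^+)=\mathbb C[\mathfrak p_j^-]$ is the prime ideal of the variety of elements of rank at most $s$.

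Here rank is the matrix rank for $\mathfrak{sp}$ and $\mathfrak{su}$, and half the matrix rank for $\mathfrak{so}^*$.

Write $\mathfrak p^\pm_{0,j}=\mathfrak p_0^\pm\cap\mathfrak g_j$.

**Lemma 6.** Suppose that $D$ is not a polydisc. For each $j$ and each integer $k\ge1$ there is a closed cone $\Sigma_{j,k}\subset\mathfrak p^-_{0,j}$ of dimension at most $e_jk$ with the following property. Its ideal in $S(\mathfrak p^+_{0,j})$ kills every irreducible $K$-submodule $U\subset R$ with $w_j(U)\le k$.

*Proof.* In the first three rows of the table, the projection $\mathfrak p_j^-\to\mathfrak p_{0,j}^-$ deletes rows and columns of a matrix. Define $\Sigma_{j,k}$ as follows.

* For $\mathfrak{sp}_{2g}$, take the symmetric matrices of size $g-1$ and rank $\le2k$. Each is a sum of $k$ matrices of rank $\le2$, and these form a variety of dimension $2g-3$.
* For $\mathfrak{su}(p,q)$, take the $(p-1)\times(q-1)$ matrices of rank $\le k$. Each is a sum of $k$ matrices of rank $\le1$, and these form a variety of dimension at most $m-3$.
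* For $\mathfrak{so}^*(2m)$, take the skew matrices of size $m-2$ and matrix rank $\le k$. Each is a sum of $\lfloor k/2\rfloor$ matrices of matrix rank $\le2$, and these form a variety of dimension $2m-7$.
* For $\mathfrak{so}(2,m)$, take all of $\mathfrak p_{0,j}^-$, which is a line.
* For $\mathfrak e_6$ and $\mathfrak e_7$, take $\{0\}$ if $k<c$. Otherwise take all of $\mathfrak p_{0,j}^-$, which has dimension $5$ or $10$ respectively.

The dimension bound holds in each case. If $k>(r-1)c$, then $\Sigma_{j,k}$ is the whole space and there is nothing more to prove.

If $k\le(r-1)c$, then $w_j(U)<h/2$. By Lemma 1, $\mathcal U(\mathfrak g)U$ is a sum of irreducible unitary lowest weight modules, each containing the $K$-type of $U$. By (R2), their lowest $K$-types have $w_j\le k$. By (U), they are killed by every polynomial vanishing on the elements of $\mathfrak p_j^-$ of rank at most $k/c$. These elements project into $\Sigma_{j,k}$, which proves the lemma. ∎

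**Proof of (B).** We may assume that $W\subset\mathfrak m$. Put $b(T)=1+\dim W_{\le T}$, and let $A$ be the differential algebra generated by $W$. Decompose $W$ into irreducible $K$-modules and choose a weight basis of each. Call $\xi u$ a *derivative* if $u$ is one of these basis vectors and $\xi$ is a monomial in the root vectors of $\mathfrak p^+$.

For $\mathbf k=(k_j)_{j\in J}$ with $1\le k_j\le h$, let $\mathcal V_{\mathbf k}(T)$ be the span of the derivatives of degree at most $T$ with $H_j$-eigenvalue $k_j$ for $j\in J$.

For such a derivative write $\xi=\xi'\xi_0$, where $\xi_0\in S(\mathfrak p_0^+)$ and $\xi'$ involves only root vectors outside $\mathfrak p_0^+$. Each factor of $\xi'$ raises some $H_j$ with $j\in J$, so there are boundedly many possibilities for $\xi'$. There are at most $b(T)$ possibilities for $u$, and the $K$-module containing $u$ has $w_j\le k_j$. Finally, $\xi_0$ has degree at most $T$. Using Lemma 6 in the first case, and $\dim\mathfrak p_0^+=a-1$ in the second, we get
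$$\dim \mathcal V_{\mathbf k}(T)\ll\begin{cases}b(T)\,T^{\sum_je_jk_j}&\text{if $D$ is not a polydisc,}\\ b(T)\,T^{a-1}&\text{if $D$ is a polydisc.}\end{cases}\tag{2}$$
The implied constants do not depend on $W$.

The space $A\cap\mathfrak m(T)$ is spanned by the products of derivatives that lie in $\mathfrak m(T)$. In such a product the $H_j$-eigenvalues of the factors sum to at most $h$ for each $j\in J$, and each is at least $1$ by Lemma 2. So there are at most $h$ factors, and each lies in some $\mathcal V_{\mathbf k}(T)$.

Since $A\supset S(\mathfrak p^+)R^{\rm hol}$, Proposition 4 applies. If $D$ is not a polydisc, then (2) and the last column of the table give
$$T^d\ll\dim\big(A\cap\mathfrak m(T)\big)\ll b(T)^h\,T^{h\sum_je_j}\le b(T)^h\,T^{d-2a}.$$
Hence $b(T)\gg T^{2a/h}$.

If $D$ is a polydisc, then $h=2$ and $d=3a-3$. We get $T^{3a-3}\ll b(T)^2\,T^{2a-2}$, so $b(T)\gg T^{(a-1)/2}$. ∎
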